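\documentclass{elsart1p}
\usepackage{amsmath,amssymb}
\newcommand{\G}{{\cal G}}
\newcommand{\im}{{\rm Im}\,}

\begin{document}
\begin{frontmatter}

\title{A Uniform Low-Energy Theorem for Threshold Pion Production at Large Momentum Transfers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a low-energy theorem for the threshold multipoles $E_{0+}$ and $L_{0+}$ whose error is ${\cal O}(m_\pi/m)$, up to logarithms, for all $Q^2\gtrsim1$~GeV$^2$. The corrections in $m_\pi Q^2/m^3$ are summed into an integral over the backward electroproduction amplitude. For asymptotically large $Q^2$ we obtain $E_{0+}$ at next-to-leading order, and show that its isospin-odd part is one half of the Kroll--Ruderman term to all orders of collinear factorisation. The existing light-cone sum rules omit the isospin-3/2 part of the integral and do not have this limit.
\end{abstract}
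\end{frontmatter}

At the threshold of $\gamma^*(q)+N(P)\to\pi^a(k)+N(P')$ the pion and the final nucleon have the same velocity, $k=\delta P'$, where $\delta=m_\pi/m$ and $m$ is the nucleon mass. Two form factors then specify the amplitude \cite{BILP,BIP}:
\begin{multline}
\langle N(P')\pi^a(k)|j_\mu^{em}(0)|N(P)\rangle=\\
-\frac{i}{f_\pi}\bar N(P')\gamma_5\left\{(\gamma_\mu q^2-q_\mu\!\not\! q)\frac{G_1^a}{m^2}-\frac{i\sigma_{\mu\nu}q^\nu}{2m}G_2^a\right\}N(P)\,.
\label{def}
\end{multline}
We use $\G_1=Q^2G_1/m^2$ and $\G_2=G_2$, with $Q^2=-q^2$. Up to terms of order $\delta$, the S-wave multipoles are \cite{BIP}
\begin{equation}
E_{0+}=\frac{C}{m}\,\G_1\,,\qquad L_{0+}=\frac{CQ^2}{4m^3}\,\G_2\,,\qquad
C=\frac{\sqrt{4\pi\alpha_{em}(Q^2+4m^2)}}{8\pi f_\pi}\,.
\label{mult}
\end{equation}
The isospin decomposition is $\G^a=\G^{(0)}\tau^a+\G^{(+)}\delta^{a3}+\G^{(-)}\frac12[\tau^a,\tau^3]$. Thus $\G^{\pi^0p,\,\pi^0n}=\G^{(+)}\pm\G^{(0)}$ and $\G^{\pi^+n,\,\pi^-p}=\sqrt2\,(\G^{(0)}\pm\G^{(-)})$.

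For $m_\pi\to0$ at fixed $Q^2$, the classical low-energy theorem (LET) \cite{KR,Nambu} gives
\begin{equation}
\G_1^{a,\rm LET}=\frac{g_AQ^2\,\hat G_M\tau^a}{2(Q^2+2m^2)}+\frac{G_A}{4}[\tau^a,\tau^3]\,,\qquad
\G_2^{a,\rm LET}=\frac{2g_Am^2\,\hat G_E\tau^a}{Q^2+2m^2}\,.
\label{LET}
\end{equation}
A hat denotes the diagonal matrix of proton and neutron form factors. The term in the axial form factor $G_A$ is the Kroll--Ruderman term.

The corrections to (\ref{LET}) involve, besides $\delta$, the invariant \cite{VZ}
\begin{equation}
\kappa=\delta\,(Q^2+2m^2)\simeq2P\cdot k\,.
\end{equation}
It equals $m_\Delta^2-m^2$ already at $Q^2\simeq2.5$~GeV$^2$, so it cannot be treated as small in the range $1-10$~GeV$^2$. Pion mass corrections at small $Q^2$ have been studied using dispersion relations in the pion energy \cite{FF,FPV}, fixed-$t$ dispersion relations \cite{PDT} and chiral perturbation theory \cite{BKM}.

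The opposite case, $\kappa\gg m^2$, was treated by Pobylitsa, Polyakov and Strikman \cite{PPS}. They expressed $\G_1$ through the nucleon distribution amplitude (DA) at leading order (LO) in perturbative QCD (pQCD). For the intermediate region, Braun, Ivanov, Lenz and Peters \cite{BILP,BIP,Proc} constructed a model from tree-level light-cone sum rules (LCSR), with an estimated accuracy of about 50\% \cite{BIPproc}. It was argued in \cite{Proc} that this approach has both limits right. CLAS has measured both proton channels \cite{Park,Khet}. For $\pi^0p$, the data agree well with the LCSR for $G_1$ and poorly for $G_2$.

The aim of this paper is to replace that interpolation by a model-independent formula with a parametrically small error. For $i=1,2$ and $I=0,+,-$ we obtain
\begin{equation}
\G_i^{(I)}=\G_i^{(I),\rm LET}-\frac{\eta_i^{(I)}}{\pi}\!\int\limits_{(m+m_\pi)^2}^{W_0^2}\!\frac{dW^2}{W^2-m^2}\,\frac{\kappa\;\rho_i^{(I)}(W,Q^2)}{\kappa+W^2-m^2}+{\cal O}(\delta)\,.
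\label{main}
\end{equation}
Here $W_0^2=2m^2+Q^2/2$, and the signs are $\eta_1^{(0,+,-)}=(-1,-1,+1)$ and $\eta_2^{(I)}=-\eta_1^{(I)}$. The densities are the absorptive parts of the physical electroproduction amplitudes at the same $Q^2$, for a pion emitted at $180^\circ$ to the photon. In the standard multipole notation \cite{DT},
\begin{align}
\rho_1&=\frac{W}{C}\,\im({\cal F}_1+{\cal F}_2)_{\theta=\pi}=\frac WC\,\im(E_{0+}-M_{1+}-3E_{1+}+M_{1-}+\ldots)\,,\nonumber\\
\rho_2&=-\frac{2mW}{C\omega_\gamma}\,\im({\cal F}_5-{\cal F}_6)_{\theta=\pi}=-\frac{2mW}{C\omega_\gamma}\,\im(L_{0+}-4L_{1+}-L_{1-}+\ldots)\,,
\label{rho}
\end{align}
where $\omega_\gamma=(W^2-m^2-Q^2)/(2W)$. Equation (\ref{main}) holds for any $\kappa$. It involves no DAs and no expansion in $\alpha_s$, so it covers soft and hard contributions alike. We first derive it, then calculate its large-$Q^2$ limit at next-to-leading order (NLO), and finally compare with the LCSR.

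The dynamical input for (\ref{main}) is the usual smoothness hypothesis of PCAC, which we need only in the rest frame of the \emph{final} nucleon. For pion energies up to $m/2$ in that frame, the off-shell amplitudes $\G_{1,2}$ and their absorptive parts are taken to be of the order of the Dirac and Pauli form factors $F_{1,2}(Q^2)$, respectively. At fixed $W$, the absorptive parts are taken to vary smoothly with the pion virtuality and with $\ln Q^2$. Nothing is expanded in $P\cdot k$. Throughout, ${\cal O}(\delta)$ means $\delta$ times this natural size, up to logarithms. We take $Q^2\gtrsim m^2$, where $m^2F_1/Q^2\lesssim F_2\lesssim F_1$ in order of magnitude.

Let the pion momentum lie in the plane of the nucleon momenta, $k=\alpha(P+P')/2+\beta(P'-P)$. Only two helicity amplitudes survive in such collinear kinematics. Hence (\ref{def}) is still the general form of the amplitude, apart from a term in $q_\mu$ that vanishes for an on-shell pion. By the Gordon identities, the amplitudes for transverse and longitudinal photons are proportional to
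\begin{equation}
\G_1-\tfrac12\alpha\,\G_2\qquad\mbox{and}\qquad 2m^2\alpha\,\G_1-q^2\G_2\,.
\label{hel}
\end{equation}

Following Fubini and Furlan \cite{FF}, we fix the nucleon momenta and vary the energy of a pion at rest. Take $P'=(m,\vec0)$, $P=(E,\vec p\,)$ and $k=(\lambda,\vec 0)$. With $t=(P'-P)^2$ one has $2mE=2m^2-t$, $\alpha=\lambda/m$ and $q^2=t(1+\lambda/m)+\lambda^2$. Define
\begin{equation}
M_\mu^a(\lambda)=i(m_\pi^2-\lambda^2)\int d^4x\,e^{i\lambda x^0}\langle P'|T\,\pi^a(x)\,j_\mu^{em}(0)|P\rangle\,,\qquad
\pi^a=\frac{\partial\cdot A^a}{f_\pi m_\pi^2}\,.
\label{M}
\end{equation}
At $\lambda=m_\pi$ this is the amplitude (\ref{def}). At $\lambda=0$ the axial Ward identity gives (\ref{LET}), with $Q^2$ replaced by $-t=(Q^2+m_\pi^2)/(1+\delta)$. This replacement is an ${\cal O}(\delta)$ effect. The determinant of the system (\ref{hel}) is $-t(1+\lambda/m)$, so $\G_{1,2}(\lambda)$ have no kinematic singularities in the disc $|\lambda|\le m/2$.

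Inserting intermediate states in (\ref{M}) shows that all dynamical singularities lie on the real axis. There is no nucleon pole at $\lambda=0$, because $\pi^a$ has no matrix element between nucleons of equal momentum. There is no cut from the photon channel, because $q^2<0$ for real $|\lambda|\le m/2$. Two kinds of cuts remain in the disc.

The first kind comprises the direct-channel cut, $\lambda\ge m_\pi$, and the three-pion cuts, $|\lambda|\ge3m_\pi$. They arise from the rescattering of pions with energies of order $\lambda$. By chiral symmetry their discontinuities are suppressed by at least $\lambda^2/f_\pi^2$, whatever the value of $Q^2$.

The second kind is the crossed-channel cut. A state $n$ with momentum $\vec p$, mass $W$ and energy $E+\nu$ contributes
\begin{equation}
\frac{\langle P'|j_\mu^{em}|n\rangle\langle n|(\Box+m_\pi^2)\pi^a|P\rangle}{\nu+\lambda}\,,\qquad W^2-m^2=2E\nu+\nu^2\,.
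\label{cross}
\end{equation}
At fixed $W$ the singularity $\lambda=-\nu$ approaches the origin like $1/Q^2$. The whole resonance region thus moves between the soft point and distances of order $m_\pi$ from it. This is why the classical LET fails.

The complex conjugate of the numerator in (\ref{cross}) is the contribution of $n$ to the absorptive part of $\gamma^*(-q)+N(P')\to\pi^a(-k)+N(P)$. Let $\tilde\rho_i^{(I)}(\nu)$ denote the absorptive parts of the form factors of this reaction. The matrices $\gamma_5\gamma_\mu$ and $i\gamma_5\sigma_{\mu\nu}$ both satisfy $\gamma^0\Gamma^\dagger\gamma^0=\Gamma$. Conjugation changes the sign of the prefactor $-i/f_\pi$ in (\ref{def}), and $q\to-q$ gives a further sign to the second structure. Among the isospin matrices, only $[\tau^a,\tau^3]$ is antihermitian. The spectral density of $\G_i^{(I)}$ on the crossed cut is therefore $\eta_i^{(I)}\tilde\rho_i^{(I)}$, with the signs stated below (\ref{main}).

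Cauchy's theorem in the disc now gives
\begin{align}
\G(m_\pi)-\G(0)&=-\frac{\eta}{\pi}\int_0^{m/2}\frac{d\nu}{\nu}\,w(\nu)\,\tilde\rho(\nu)+R\,,\qquad w(\nu)=\frac{m_\pi}{m_\pi+\nu}\,,\nonumber\\
R&=\frac{m_\pi}{2\pi i}\int_{\cal C}\frac{d\lambda\;\G(\lambda)}{\lambda(\lambda-m_\pi)}\,.
\label{cauchy}
\end{align}
The contour ${\cal C}$ consists of the circle $|\lambda|=m/2$ and the discontinuities of the first kind. The circle contributes at most $2\delta/(1-2\delta)$ times the maximum of $|\G|$ on it. On the cuts, the factor $\lambda^2$ in the discontinuity compensates the denominator and leaves the explicit $m_\pi$. Hence $R={\cal O}(\delta)$.

It remains to express the integral through physical amplitudes. In the crossed reaction the pion momentum, $-k=\nu P'/m$, is parallel to that of the target. In the centre-of-mass frame the pion therefore moves opposite to the photon. Its energy in the rest frame of $N(P)$ is $\omega=E\nu/m$. We make three replacements at fixed $W$.

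\begin{itemize}
\item[(a)] The measure $w\,d\nu/\nu$ becomes the one in (\ref{main}), and the photon virtuality $-t(1-\nu/m)-\nu^2$ becomes $Q^2$. The relative changes are of order $\nu/m$ or $\delta$. Since
\begin{equation}
w(\nu)\,\nu/m\le\delta\,,
\label{wbound}
\end{equation}
the integral changes by ${\cal O}(\delta)$. Near the upper limit $w={\cal O}(\delta)$, so the precise value of $W_0$ is immaterial.

\item[(b)] The pion virtuality $\nu^2$ becomes $m_\pi^2$. Its effect on the hadronic scale is covered by (\ref{wbound}). Its effect on the scale $\omega$ is of relative order $\nu^2/\omega^2=m^2/E^2$ or $m_\pi^2/\omega^2$. Now $w\,m^2/E^2\le\delta\,m/\omega$, and $\tilde\rho={\cal O}(\omega^2)$ at small $\omega$ by the chiral counting used above. The two terms thus integrate to ${\cal O}(\delta)$ and ${\cal O}(\delta^2)$.

\item[(c)] The terms in $\alpha$ are dropped from (\ref{hel}), and $4m^2-t$ becomes $Q^2+4m^2$. In backward kinematics $\alpha=k\cdot(P+P')/(2m^2-t/2)$ is, in magnitude, of order $\nu/m+\delta$. So (\ref{wbound}) applies again.
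\end{itemize}

After step (c), the transverse and longitudinal components of the current (\ref{def}) in the centre-of-mass frame are $\G_1\vec\sigma_\perp$ and $-\G_2\,\omega_\gamma\sigma_z/(2m)$, times $\sqrt{Q^2+4m^2}/f_\pi$ and a common phase. Multiplication by $\sqrt{4\pi\alpha_{em}}/(8\pi W)$ turns their coefficients into ${\cal F}_1+{\cal F}_2$ and ${\cal F}_5-{\cal F}_6$. This gives (\ref{rho}), reproduces (\ref{mult}) at $W=m$, and completes the derivation of (\ref{main}).

The lowest resonance in the integral is the $\Delta(1232)$. Its isospin-3/2 multipoles enter $\rho^{(+)}$ and $\rho^{(-)}$ with weights $2/3$ and $-1/3$. Let $\bar M_{1+},\bar E_{1+},\bar L_{1+}$ be their imaginary parts at the peak. In the narrow-width approximation the $\Delta$ adds
\begin{gather}
E_{0+}^{\pi^0p}\big|_\Delta=-c_\Delta(\bar M_{1+}+3\bar E_{1+})\,,\qquad
L_{0+}^{\pi^0p}\big|_\Delta=-c_\Delta\frac{2Q^2}{m\omega_\gamma}\bar L_{1+}\,,\nonumber\\
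c_\Delta=\frac{2m_\Delta^2\Gamma_\Delta}{3m(m_\Delta^2-m^2)}\,\frac{\kappa}{\kappa+m_\Delta^2-m^2}\,.
\label{Delta}
\end{gather}
The $\pi^+n$ terms are $1/\sqrt2$ times these. At $Q^2=4$~GeV$^2$ one has $c_\Delta\simeq0.11$ and $\bar M_{1+}/G_D\approx1$~GeV$^{-1}$ \cite{MAID}, where $G_D=(1+Q^2/0.71\,{\rm GeV}^2)^{-2}$. The LET value is $E_{0+}^{\pi^0p}/G_D\approx0.47$~GeV$^{-1}$, and the $\Delta$ term alone lowers it by about a quarter.

We turn to $\kappa\gg m^2$, where $\G_1$ can be calculated without data. The input is the factorisation formula of \cite{PPS}. It states that emission from the initial state is power suppressed, and that the final state is described by the chirally rotated DA, $\langle N\pi^a|O|0\rangle=-(i/f_\pi)\langle N|[Q_5^a,O]|0\rangle$. The statements below concern this factorisable contribution, with three massless flavours in the hard kernel. Soft-spectator terms, which may arise beyond NLO \cite{DM}, are not included.

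For a nucleon of positive helicity, let quarks 1 and 3 be right-handed and quark 2 left-handed, $h_i=(+1,-1,+1)$. The leading-twist state is $\phi_S|S\rangle+\phi_A|A\rangle$. The pair $(1,3)$ has isospin 1 in $|S\rangle$ and isospin 0 in $|A\rangle$, and the real functions $\phi_S$ and $\phi_A$ are even and odd under $x_1\leftrightarrow x_3$. Gluons change neither flavour nor chirality, and closed loops attached to the photon cancel because $e_u+e_d+e_s=0$. To any order in $\alpha_s$, therefore,
\begin{gather}
\hat F_1=\Big\langle\sum_ie_iT_i\Big\rangle\,,\qquad
G_A\tau^c=\Big\langle\sum_ih_i\tau_i^cT_i\Big\rangle\,,\qquad
\G_1^a=\Big\langle X^a\sum_ie_iT_i\Big\rangle\,,\nonumber\\
e_i=\tfrac16+\tfrac12\tau_i^3\,,\qquad X^a=\tfrac12\sum_ih_i\tau_i^a\,.
\label{fact}
\end{gather}
The brackets denote the expectation value in this state. The kernel $T_i(x,y)$ sums the diagrams with the current on line $i$. It is flavour independent, and it is real and symmetric in $x\leftrightarrow y$ by hermiticity and time reversal. The exchange $1\leftrightarrow3$ leaves $T_2$ invariant and interchanges $T_1$ and $T_3$.

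Put $J^b=\frac12\sum_i\tau_i^bT_i$. Isospin invariance and hermitian conjugation give
\begin{equation}
\langle X^aJ^b\rangle=\G_1^{(+)}\delta^{ab}+i\epsilon^{abc}\tau^c\G_1^{(-)}\,,\qquad
\langle J^bX^a\rangle=\G_1^{(+)}\delta^{ab}-i\epsilon^{abc}\tau^c\G_1^{(-)}\,.
\end{equation}
The difference is $\langle[X^a,J^b]\rangle=\frac i2\epsilon^{abc}\langle\sum_ih_i\tau_i^cT_i\rangle=\frac i2\epsilon^{abc}\tau^cG_A$. It follows that
\begin{equation}
\G_1^{(-)}=\tfrac14G_A\,,\qquad\mbox{that is,}\qquad\G_1^{\pi^+n}-\G_1^{\pi^-p}=\frac{G_A}{\sqrt2}\,.
\label{half}
\end{equation}
This is exactly one half of the Kroll--Ruderman term in (\ref{LET}), for any DA and to all orders in $\alpha_s$. At LO it is implicit in the formulae of \cite{PPS}, although not stated there. Inserted in (\ref{main}) at $\kappa\to\infty$, it becomes
\begin{equation}
\frac4\pi\int\frac{dW^2}{W^2-m^2}\,\rho_1^{(-)}=G_A-g_A(F_1^p-F_1^n)\,,
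\end{equation}
which has the form of the classical current-algebra sum rule for this combination \cite{AG}.

For the other two isospin amplitudes define
\begin{equation}
\ell_B=\langle\phi_B|T_2|\phi_B\rangle\,,\quad r_B=\langle\phi_B|T_1|\phi_B\rangle\,,\quad
c=\tfrac1{12}\langle\vec\tau_2\cdot(\vec\tau_1-\vec\tau_3)(T_1-T_3)\rangle\,,
\end{equation}
with $B=S,A$, and write
\[
\vec J=\tfrac12\vec\tau_2T_2+\tfrac14(\vec\tau_1+\vec\tau_3)(T_1+T_3)+\tfrac14(\vec\tau_1-\vec\tau_3)(T_1-T_3)\,.
\]
Only the last term connects $S$ with $A$, and by the projection theorem its expectation value is $c\,\vec\tau$. On $(S,A)$ the same theorem gives $\vec\tau_2\to(-\frac13,1)\vec\tau$, $\vec\tau_1+\vec\tau_3\to(\frac43,0)\vec\tau$ and $\vec X\to(\frac56,-\frac12)\vec\tau$. To evaluate $3\G_1^{(+)}=\langle\vec X\cdot\vec J\,\rangle$ we also need
\[
\tfrac12\vec X\cdot\vec\tau_2=(-\tfrac74,-\tfrac34)\,,\quad
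\tfrac14\vec X\cdot(\vec\tau_1+\vec\tau_3)=(\tfrac32,0)\,,\quad
\vec X\cdot(\vec\tau_1-\vec\tau_3)=-\tfrac12\vec\tau_2\cdot(\vec\tau_1-\vec\tau_3)\,.
\]
Substitution in (\ref{fact}) yields
\begin{align}
F_1^p&=r_S+\tfrac13(r_A+2\ell_A)+c\,,&\G_1^{(0)}&=\tfrac5{36}(2r_S+\ell_S)-\tfrac1{12}(2r_A+\ell_A)\,,\nonumber\\
F_1^n&=\tfrac13(\ell_S-r_S+r_A-\ell_A)-c\,,&\G_1^{(+)}&=r_S-\tfrac7{12}\ell_S-\tfrac14\ell_A-\tfrac12c\,,\nonumber\\
G_A&=\tfrac13(4r_S+\ell_S)-\ell_A+2c\,.
\label{five}
\end{align}
Let $F_S^p=r_S$ and $F_S^n=(\ell_S-r_S)/3$ be the Dirac form factors calculated with $\phi_S$ alone. For a proton target we obtain, to all orders,
\begin{align}
\G_1^{\pi^0p}&=-\tfrac12F_1^p+\tfrac43(F_S^p-F_S^n)\,,\nonumber\\
\sqrt2\,\G_1^{\pi^+n}&=\tfrac12(G_A-F_1^p-F_1^n)+\tfrac43(F_S^p+F_S^n)\,.
\label{hard}
\end{align}
For $\phi_A=0$ the right-hand sides reduce to $\frac56F_1^p-\frac43F_1^n$ and $\frac53F_1^p+\frac43F_1^n$. These are the LO relations of \cite{PPS}, up to the phases of the states.

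By (\ref{five}), the $SS$, $AA$ and $SA$ parts of $F_1^{p,n}$ determine all five quantities $r_B,\ell_B,c$. The NLO correction to pion production thus follows from the one recently calculated for the Dirac form factors \cite{Chen,Huang}. Expand the DA as $120f_Nx_1x_2x_3\sum_na_n{\cal P}_n$, with $a_{00}={\cal P}_{00}=1$, ${\cal P}_{10}=21(x_1-x_3)$, ${\cal P}_{11}=7(x_1-2x_2+x_3)$, and so on. In the Kr\"ankl--Manashov scheme, Ref.~\cite{Chen} gives
\begin{equation}
Q^4F_1^p={\cal N}\sum_{n,n'}a_na_{n'}\,(e_uU_{nn'}+e_dD_{nn'})\,,\qquad{\cal N}=\tfrac{1600}{3}\pi^2\alpha_s^2f_N^2\,,
\end{equation}
with $e_u\leftrightarrow e_d$ for the neutron. The matrices $U$ and $D$ are listed through order $\alpha_s$ in Table~I of that paper. Equations (\ref{five}) and (\ref{hard}) convert each entry as follows:
\begin{equation}
\big(\G_1^{\pi^0p},\ \sqrt2\,\G_1^{\pi^+n}\big)\ \longleftarrow\
\begin{cases}
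\big(U-\frac76D,\ \ \frac13(2U+D)\big)&\mbox{for }SS\,,\\[2pt]
\big(-\frac16(2U-D),\ \ -\frac13(2U-D)\big)&\mbox{for }AA\,,\\[2pt]
\big(-\frac12U,\ \ U\big)&\mbox{for }SA\,.
\end{cases}
\label{rules}
\end{equation}
They also require $D=-U$ for every $SA$ entry, which the published table satisfies at both orders. The result is
\begin{equation}
Q^4\G_1={\cal N}\sum_{n,n'}a_na_{n'}\,H_{nn'}\Big[1+\frac{\alpha_s}{\pi}\Big(b_{nn'}\ln\frac{\mu^2}{Q^2}+K_{nn'}\Big)\Big]\,,
\label{NLO}
\end{equation}
where $\alpha_s$, $f_N$ and $a_n$ are taken at the scale $\mu$. The lowest coefficients are collected in Table~\ref{tab}; those for the second-order polynomials follow from (\ref{rules}) in the same way. For the asymptotic shape of the DA the large corrections partly cancel in the ratio,
\begin{equation}
E_{0+}^{\pi^0p}/E_{0+}^{\pi^+n}=-\sqrt2\,\big[1-4.80\,\alpha_s/\pi+{\cal O}(\alpha_s^2)\big]\,.
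\end{equation}

\begin{table}[t]
\caption{Coefficients in (\ref{NLO}). The matrices are symmetric, so each off-diagonal entry occurs twice in the sum.}
\label{tab}
\begin{center}
\begin{tabular}{c|c|cc|cc}
\hline
$n,n'$&$b$&$H^{\pi^0p}$&$K^{\pi^0p}$&$\sqrt2\,H^{\pi^+n}$&$K^{\pi^+n}$\\
\hline
00,00&$29/6$&$-4/3$&15.27&$4/3$&20.08\\
10,00&$97/18$&$-49/12$&25.03&$49/6$&25.03\\
10,10&$107/18$&$-245/9$&30.00&$-490/9$&30.00\\
11,00&$11/2$&$91/12$&23.70&$7/6$&40.83\\
11,10&$109/18$&$-343/18$&30.44&$343/9$&30.44\\
11,11&$37/6$&$931/27$&28.45&$1274/27$&27.44\\
\hline
\end{tabular}
\end{center}
\end{table}

We can now identify what the LCSR of \cite{BILP,BIP,Proc} leave out. They interpolate the initial nucleon by the Ioffe current $\eta_I$, for which $[Q_5^a,\eta_I]=-\frac12\gamma_5\tau^a\eta_I$. This commutator was used in \cite{BILP} to rederive the Kroll--Ruderman term, and it also fixes the sum rules to all orders. The $\pi N$ DAs are matrix elements of $[Q_5^a,O]$, and the massless coefficient functions are chirally invariant. At each order in $\alpha_s$ and twist, the light-cone expansion is therefore that of $-(i/f_\pi)\langle N|[Q_5^a,T\,j_\mu^{em}\bar\eta_I]|0\rangle$. This is a sum of the correlation functions for the axial and electromagnetic nucleon form factors.

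Contract with a light-like $z^\mu$ such that $z\cdot q=0$. The vertex in (\ref{def}) becomes $\{\G_1\!\not\! z-\G_2\,i\sigma_{zq}/2m\}\gamma_5$, while the rotation of $\eta_I$ gives $\{\hat F_1\!\not\! z+\hat F_2\,i\sigma_{zq}/2m\}\gamma_5\tau^a/2$. The Borel transformation and the continuum subtraction are linear. Using common parameters, and identifying the nucleon sum rules with the form factors they represent, we get
\begin{equation}
\G_1^{a,\rm OPE}=\tfrac12\hat F_1\tau^a+\tfrac14G_A[\tau^a,\tau^3]\,,\qquad\G_2^{a,\rm OPE}=-\tfrac12\hat F_2\tau^a\,.
\end{equation}
The semi-disconnected $\pi N$ term of \cite{BIP} has its pole at $(P-k)^2=m^2$, that is, at $P^2\simeq m^2+\kappa$. It carries the relative weight $e^{-\kappa/M^2}$, where $M^2$ is the Borel parameter. In the soft-pion approximation its residue is the one that restores the LET at $\kappa\to0$ \cite{BIP}. Hence
\begin{equation}
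\G_i^{\rm LCSR}=\G_i^{\rm LET}+\big(1-e^{-\kappa/M^2}\big)\big(\G_i^{\rm OPE}-\G_i^{\rm LET}\big)\,.
\label{LCSR}
\end{equation}

The correction in (\ref{LCSR}) is a diagonal matrix times $\tau^a$. Since $\tau^3\tau^a=\delta^{a3}-\frac12[\tau^a,\tau^3]$, it drops out of $\G_i^{(+)}+\G_i^{(-)}$. In (\ref{main}) the same sum receives the integral of $\rho_i^{(+)}-\rho_i^{(-)}$, which is the isospin-3/2 absorptive part. The sum rules therefore omit this channel entirely, including the $\Delta$ term (\ref{Delta}).

The omission survives at $Q^2\to\infty$. For the asymptotic DA at LO one has $F_1^p=0$ and $F_1^n\ne0$. Then (\ref{LCSR}) gives $\G_1^{\pi^0p}=F_1^p/2=0$, whereas (\ref{hard}) gives $-\frac43F_1^n$. Contrary to the expectation in \cite{Proc}, radiative corrections to these sum rules cannot give the pQCD limit for both the elastic form factors and pion production.

Quantitative use of (\ref{main}) calls for a partial-wave analysis up to $W_0$, which is about 2~GeV at $Q^2=4$~GeV$^2$. We have estimated only the $\Delta$ term and make no claim of agreement with the threshold data. The ${\cal O}(\delta)$ remainder has not been calculated. With $\delta\simeq0.15$ it may be numerically important at a few GeV$^2$, in particular through the direct-channel $N(1535)$. The asymptotic results (\ref{half})--(\ref{NLO}) require $\kappa\gg m^2$, and the large coefficients $K$ indicate slow convergence of the perturbative series. At accessible momentum transfers, (\ref{main}) supplies the correction in $m_\pi Q^2/m^3$ that is needed to extract $G_A(Q^2)$ from threshold measurements.

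\end{document}
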